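\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\hk}[1]{\|#1\|_{H^1_k}}

\begin{document}

\title{On damping for circular flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Zillinger's theorem on monotone
circular flows near Taylor--Couette flow in an annulus. It covers linear
inviscid damping at the optimal rates, scattering, weighted $H^2$ stability
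and the singularity formation at the walls. All stability estimates follow from
one energy inequality. The boundary layer is controlled by a time derivative
taken in the frame rotating with the wall.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns an ideal fluid in the annulus $r_1<r<r_2$, close to a
stationary flow $rU(r)e_\theta$. The linearized Euler equations for the
vorticity $f$ and the stream function $\phi$ of the perturbation read
\begin{align}\label{eq:Euler}
\begin{split}
\p_t f+U(r)\p_\theta f&=b(r)\p_\theta\phi,\\
(\p_r^2+r^{-1}\p_r+r^{-2}\p_\theta^2)\phi&=f,\\
\p_\theta\phi|_{r=r_1,r_2}=0,\qquad f|_{t=0}&=f_0.
\end{split}
\end{align}
Here $\theta\in\T=\R/2\pi\Z$ and $b=\pm r^{-3}(r^3U')'$; either sign is allowed
in what follows. The velocity is
$v=\p_r\phi\,e_\theta-r^{-1}\p_\theta\phi\,e_r$, and its circulation along the
inner wall is constant in time.

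For Taylor--Couette flow, $U=A+B/r^2$, we have $b=0$ and the \emph{scattered
vorticity}
\[
W(t,\theta,r):=f(t,\theta+tU(r),r)
\]
does not depend on time. If $B\neq0$, the decay of the velocity then follows by
integration by parts. For $b\ne0$ one has to show that $W$ stays regular enough
for this argument. The difficulty is that the optimal rate uses two derivatives
of $W$, while $\p_rW$ in general becomes unbounded at the walls.

The following works are closest to ours.
\begin{itemize}
\item Zillinger \cite{Z1,Z2} treats shear flows near Couette flow by Lyapunov
functionals and finds the logarithmic singularity at the boundary.
\item Wei, Zhang and Zhao \cite{WZZhao} obtain the optimal rates in a plane
channel under a spectral assumption in place of smallness. They observe that,
by Hardy's inequality, a weighted bound on the second derivative suffices.
\item The theorem we reprove is due to Zillinger \cite{Z}. His proof uses two
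Lyapunov weights, three successive splittings of the derivatives of $W$, and a
five-step bootstrap between stability and damping. Coti Zelati and Zillinger
\cite{CZ} extend this approach to degenerate flows.
\item Wei, Zhang and Zhu \cite{WZZhu} give a much shorter proof of the decay
rates in a channel. They derive a space-time estimate from a limiting
absorption principle and combine it with a commuting vector field. Their
theorem needs no smallness, but it does not include the weighted $H^2$ bound or
the description of the boundary layer.
\item Jia \cite{Jia} gives another proof for the channel and identifies the
boundary terms in the asymptotics, using spaces adapted to the singularities of
generalized eigenfunctions.
\end{itemize}

We use the vector field of \cite{WZZhu} and, as in \cite{Z}, subtract from the
second derivative a solution driven by the boundary data. The argument is
shorter for three reasons.
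\begin{itemize}
\item The space-time estimate is proved by differentiating one integral, after
extending the equation to the real line. No resolvents or limiting absorption
principle are needed.
\item The weighted bound on the boundary layer follows from the same estimate.
In the frame rotating with a wall, the time derivative commutes with the
equation. It acts as multiplication by the distance to that wall, up to a
nonlocal term which Hardy's inequality absorbs. This replaces the bootstrap,
and the damping estimates are never used to prove stability.
\item There is only one splitting, and the remainder is bounded by Gronwall's
inequality.
\end{itemize}
Apart from basic facts on Sobolev spaces on an interval, we use only
Plancherel's theorem and the inequalities of Hardy and Gronwall.

\subsection{Main results}

Write $\jt=(1+t^2)^{1/2}$. For $f=\sum_k\hat f_k(r)e^{ik\theta}$ let
\[
\|f\|_{H^\sigma H^s}^2=\sum_{k\in\Z}\langle k\rangle^{2\sigma}
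\|\hat f_k\|_{H^s(r_1,r_2)}^2,
\]
and let $f^{\neq}$ be $f$ minus its average in $\theta$.

\begin{thm}[Damping, scattering and boundary layer; {\cite[Theorem 1.1]{Z}}]
\label{thm:main}
Let $0<r_1<r_2<\infty$, let $U$ be bilipschitz on $(r_1,r_2)$ and let
$h=b\circ U^{-1}\in W^{3,\infty}$. Suppose that
$\|h\|_{W^{1,\infty}}\le\epsilon$, where $\epsilon>0$ is small in terms of
$r_1,r_2$ and the bilipschitz constant of $U$. Let $\sigma\in\R$ and
$f_0\in H^\sigma H^2$. Then the following holds for $t\ge0$.
\begin{enumerate}
\item There is a function $v_\infty(r)$ such that
\begin{align*}
\|v(t)-v_\infty e_\theta\|_{H^{\sigma+1}L^2}&\lesssim\jt^{-1}\|f_0\|_{H^\sigma H^1},\\
\|v(t)\cdot e_r\|_{H^{\sigma+1}L^2}&\lesssim\jt^{-2}\|f_0\|_{H^\sigma H^2}.
\end{align*}
\item There is $f_\infty$, with
$\|f_\infty\|_{H^\tau H^1}\lesssim\|f_0\|_{H^\tau H^1}$ for all $\tau\in\R$,
such that
\[
\|W(t)-f_\infty\|_{H^{\sigma+1}L^2}\lesssim\jt^{-1}\|f_0\|_{H^\sigma H^2}.
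\]
\item We have $\|W(t)\|_{H^\sigma H^1}\lesssim\|f_0\|_{H^\sigma H^1}$ and
\[
\|(r-r_1)(r-r_2)\p_r^2W(t)\|_{H^\sigma L^2}\lesssim\|f_0\|_{H^\sigma H^2}.
\]
\item The function $\nu$ given by \eqref{eq:B} and \eqref{eq:nu}, which depends
only on the underlying flow and on $f_0|_{r=r_1,r_2}$, satisfies
\begin{align*}
\|\p_r^2W(t)-\nu(t)\|_{H^\sigma L^2}&\lesssim\|f_0\|_{H^\sigma H^2},\\
\|(r-r_1)(r-r_2)\nu(t)\|_{H^\sigma L^2}&\lesssim
\sum_{j=1,2}\|f_0(\cdot,r_j)\|_{H^\sigma(\T)}.
\end{align*}
\item For $t\ge1$ and $j=1,2$,
\[
\Big\|\p_rW(t,\cdot,r_j)+\frac{b(r_j)}{U'(r_j)}f_0^{\neq}(\cdot,r_j)\log t
\Big\|_{H^\sigma(\T)}\lesssim\|f_0\|_{H^\sigma H^2}.
\]
Hence $\sup_t\|W(t)\|_{H^\sigma H^s}=\infty$ for every $s>3/2$, unless $bf_0$
is constant on each wall.
\end{enumerate}
\end{thm}

\begin{rem}\leavevmode
\begin{itemize}
\item The statement in \cite{Z} is the case $\sigma=-1$, with $\sigma=0$ in
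part (4). As there, $\nu$ is a Duhamel integral of an explicit source. Its two
bounds hold up to constants, as in the propositions of \cite[Section 4.2]{Z}
which that theorem summarizes.
\item We have corrected three misprints in the arXiv version of that statement.
First, the shift which undoes the transport in \eqref{eq:Euler} is
$\theta+tU(r)$. Second, the weighted second derivative is measured in $L^2_r$,
as in \cite[Theorem 4.2]{Z}; with the printed $H^1_r$ norm the bound fails at
$t=0$. Third, $f_\infty\in L^2H^1$ requires $f_0\in L^2H^1$, since
$f_\infty=f_0$ when $b=0$. The convergence $W(t)-f_\infty\to0$ in $L^2$ does
hold for all $f_0\in H^{-1}H^2$.
\item The relation between $b$ and $U$ is used only to obtain regularity of
$U$. The proof also applies to unrelated, complex-valued $b$ if
$U\in W^{4,\infty}$ and $\epsilon$ may depend on $\|U''\|_{L^\infty}$.
\end{itemize}
\end{rem}

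The proof is divided as follows.
\begin{itemize}
\item Section \ref{sec:damping} passes to a single Fourier mode and recalls how
regularity of $W$ yields decay.
\item Section \ref{sec:L2} proves the energy inequality.
\item Section \ref{sec:higher} applies it to two derivatives of the solution
and to the boundary layer, and deduces Theorem \ref{thm:main}.
\item Appendix \ref{sec:app} computes the derivative of the stream function at
the walls.
\end{itemize}

\section{Damping from weighted regularity}\label{sec:damping}

\subsection{Reduction to one mode}

We write $C_0$ for constants depending only on $r_1,r_2$ and the bilipschitz
constant of $U$. Other constants may also depend on $\|h\|_{W^{3,\infty}}$.
None depends on $k$, $t$ or the data. We assume $\epsilon\le1$.

The identity $(r^3U')'=\pm r^3h(U)$ gives first $U\in W^{3,\infty}$ and then
$U\in W^{5,\infty}$. It also gives $|U''|\le C_0$. After a reflection in
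$\theta$ we may assume $U'>0$. The mode $k=0$ is stationary, and complex
conjugation exchanges $k$ and $-k$. We therefore fix $k\ge1$.

We use the variable $y=U(r)\in I=(y_1,y_2)$, where $y_j=U(r_j)$, and regard
\[
p=rU',\qquad \kappa=\frac{rb}{U'},\qquad \omega=\frac{r\hat f_k}{U'},\qquad
\psi=\hat\phi_k,\qquad w=e^{ikty}\omega=\frac{r\hat W_k}{U'}
\]
as functions of $y$. Except on $U$, a prime now denotes $\p_y$. We have
\[
p,\kappa\in W^{3,\infty}(I),\qquad C_0^{-1}\le p\le C_0,\qquad
\|\kappa\|_{W^{1,\infty}}\le C_0\epsilon.
\]
Let $\E u=(pu')'-k^2u/p$, and let $G$ be the inverse of $\E$ with zero
Dirichlet data. Since $r\p_r=p\p_y$, the system \eqref{eq:Euler} becomes
$\psi=G\omega$ and
\begin{equation}\label{eq:P}
P\omega=0,\qquad\text{where}\quad P=D_t+L,\quad D_t=\frac1{ik}\p_t,\quad
L=y-\kappa G.
\end{equation}
Throughout, $\omega_0=\omega(0)\in H^2(I)$. As $L$ is bounded on $H^2$, the
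solution $\omega=e^{-iktL}\omega_0$ is smooth in time with values in $H^2$, and
$\psi$ is smooth in time with values in $H^4$. This justifies the computations
below. In terms of $w$, equation \eqref{eq:P} reads
\begin{equation}\label{eq:w}
\p_tw=ik\kappa e^{ikty}\psi.
\end{equation}
In particular, the boundary values $c_j:=w(t,y_j)=\omega_0(y_j)$ are conserved,
and $|c_j|\lesssim\|\omega_0\|_{H^1}$.

\subsection{Elliptic bounds and mixing}

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product
of $L^2$, and set
\[
\hk{u}^2=\|u'\|^2+k^2\|u\|^2,\qquad d(y)=(y-y_1)(y_2-y).
\]
Integration by parts gives
\begin{equation}\label{eq:coercive}
\hk{Gg}^2\le C_0|\langle g,Gg\rangle|.
\end{equation}
Recall Hardy's inequality $\|u/(y-y_j)\|\le2\|u'\|$ for $u\in H^1_0(I)$, which
also gives $\|u/d\|\lesssim\|u'\|$. From \eqref{eq:coercive}, the equation
$\E Gg=g$ and Hardy's inequality we obtain
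\begin{equation}\label{eq:elliptic}
k\hk{Gg}+\|Gg\|_{H^2}\lesssim\|g\|,\qquad \hk{Gg}\le C_0\|(y-y_j)g\|.
\end{equation}

If $q\in H^2(I)$ vanishes at both endpoints and $t>0$, then
\begin{equation}\label{eq:osc}
\Big|\int_Ie^{-ikty}q\,dy\Big|\le3(kt)^{-n}\|q^{(n)}\|_{L^1},\qquad n=1,2.
\end{equation}
This follows by integrating by parts $n$ times. For $n=2$ the boundary terms
are controlled by $\|q'\|_{L^\infty}\le\|q''\|_{L^1}$, which holds because $q'$
has mean zero.

\begin{prop}[Mixing; cf.\ \cite{WZZhao,Z}]\label{prop:damping}
For $t\ge0$,
\[
k\hk{\psi}\lesssim\jt^{-1}\|w\|_{H^1},\qquad
k^2\|\psi\|\lesssim\jt^{-2}\big(\|w\|_{H^1}+\|dw''\|\big).
\]
\end{prop}

\begin{proof}
For $t\le1$ use \eqref{eq:elliptic}. Let $t\ge1$. The first bound follows from
\eqref{eq:coercive} and \eqref{eq:osc} with $q=w\bar\psi$ and $n=1$. For the
second, let $\chi=G\psi$ and take $q=w\bar\chi$ and $n=2$:
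\[
\|\psi\|^2=\langle\omega,\chi\rangle\lesssim(kt)^{-2}
\big(\|w\|_{H^1}\|\chi\|_{H^2}+\|dw''\|\,\|\chi/d\|\big).
\]
Finally, $\|\chi/d\|\lesssim\|\chi\|_{H^2}\lesssim\|\psi\|$.
\end{proof}

\section{The forced equation and \texorpdfstring{$L^2$}{L2} stability}
\label{sec:L2}

\subsection{Homogeneous solutions}

The solutions of $\E u_j=0$ with $u_j(y_i)=\delta_{ij}$ are
\[
u_1=\frac{\sinh(k\log(r_2/r))}{\sinh(k\log(r_2/r_1))},\qquad
u_2=\frac{\sinh(k\log(r/r_1))}{\sinh(k\log(r_2/r_1))},\qquad r=U^{-1}(y).
\]
These formulas show that $(-1)^ju_j'>0$ and
\begin{equation}\label{eq:u}
|u_j^{(n)}(y)|\lesssim k^ne^{-k|y-y_j|/C_0}\quad(n=0,1,2),
\qquad \hk{u_j}\lesssim k^{1/2}.
\end{equation}
Uniqueness for the Dirichlet problem and Green's identity give, respectively,
\begin{align}
u&=G\E u+u(y_1)u_1+u(y_2)u_2\qquad\text{for }u\in H^2(I),\label{eq:lift}\\
p(y_j)\psi'(t,y_j)&=(-1)^j\langle\omega,u_j\rangle.\label{eq:green}
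\end{align}

\subsection{The energy inequality}

The next estimate has the form of \cite[Proposition 2.1]{WZZhu}. Under our
smallness assumption it can be proved with the arctangent weight of
\cite{Z1,Z}, a ghost weight in the sense of Alinhac \cite{Al}. The source $Pg$
is not required to vanish at the walls.

\begin{thm}[$L^2$ stability with a source]\label{thm:L2}
Let $g\in C^1([0,\infty);L^2)$ and $Pg\in C([0,\infty);H^1)$. Then
\begin{equation}\label{eq:energy}
\|g(t)\|^2+\int_0^t\hk{Gg}^2\,ds\lesssim\|g(0)\|^2+\int_0^t\hk{Pg}^2\,ds.
\end{equation}
For the solution of \eqref{eq:P} we have in addition
\begin{equation}\label{eq:R}
\int_0^\infty R^2\,dt\lesssim\|\omega_0\|^2,\qquad
R(t):=\hk{\psi}+k^{1/2}\sum_j|\psi'(t,y_j)|.
\end{equation}
\end{thm}

\begin{proof}
Reflection and a fixed cut-off define an extension operator from $I$ to $\R$.
It is bounded in $L^2$ and $H^1$, hence in $H^1_k$ uniformly in $k$. Let $F$ be
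this extension of $Pg$. Extend $g(0)$, $Gg$ and $\kappa Gg$ by zero; the last
two then belong to $H^1(\R)$. Now extend $g$ by solving, for each $y\in\R$, the
ordinary differential equation
\[
(D_t+y)g=H:=\kappa Gg+F.
\]
This leaves $g$ unchanged on $I$, and its support stays in a fixed bounded set.
Its unitary Fourier transform in $y$ satisfies
$\p_t\hat g=k\p_\xi\hat g+ik\hat H$. Define
\[
J=\int_\R\Big(\pi+\arctan\frac\xi k\Big)|\hat g|^2\,d\xi,\qquad
N^2=\int_\R\frac{k^2}{k^2+\xi^2}|\hat g|^2\,d\xi.
\]
Then $J$ is comparable to $\|g\|^2_{L^2(\R)}$. Integration by parts in $\xi$ and
the Cauchy--Schwarz inequality give
\[
\dot J\le-N^2+3\pi N\|H\|_{H^1_k(\R)}.
\]
By Plancherel's theorem,
\begin{equation}\label{eq:dual}
|\langle g,u\rangle_{L^2(\R)}|\le k^{-1}N\|u\|_{H^1_k(\R)}
\qquad\text{for all }u\in H^1(\R).
\end{equation}
Taking $u=Gg$ and using \eqref{eq:coercive}, we find $\hk{Gg}\le C_0N$. Thus
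$\|H\|_{H^1_k(\R)}\le C_0\epsilon N+C\hk{Pg}$, and for small $\epsilon$
\[
\dot J+\tfrac12N^2\le C\hk{Pg}^2.
\]
Integrating in time proves \eqref{eq:energy}.

If $g=\omega$, then $F=0$ and the extension of $g$ vanishes outside $I$. Take
for $u$ in \eqref{eq:dual} the extension of $u_j$ by reflection. By
\eqref{eq:u} and \eqref{eq:green} we get $k^{1/2}|\psi'(t,y_j)|\lesssim N$.
Hence $R\lesssim N$, and \eqref{eq:R} follows.
\end{proof}

\section{Higher regularity and the boundary layer}\label{sec:higher}

The vector field $X=\p_y+ikt$ commutes with $D_t+y$ and satisfies
$X^n\omega=e^{-ikty}w^{(n)}$. Applying it to $(D_t+y)\omega=\kappa\psi$, we get
\begin{equation}\label{eq:PX}
PX^n\omega=X^n(\kappa\psi)-\kappa GX^n\omega,\qquad n=1,2.
\end{equation}
To compare $X^n\psi$ with $GX^n\omega$, let
$\E_nu=(p^{(n)}u')'-k^2(1/p)^{(n)}u$. Leibniz' rule applied to $\omega=\E\psi$
gives
\[
X\omega=\E X\psi+\E_1\psi,\qquad X^2\omega=\E X^2\psi+2\E_1X\psi+\E_2\psi.
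\]
Hence, by \eqref{eq:lift},
\begin{align}
X\psi-GX\omega&=-G\E_1\psi+\sum_j\psi'(t,y_j)u_j,\label{eq:com1}\\
X^2\psi-GX^2\omega&=-2G\E_1X\psi-G\E_2\psi+\sum_j(X^2\psi)(t,y_j)u_j.
\label{eq:com2}
\end{align}
Moreover, \eqref{eq:coercive} and one integration by parts show that
\begin{equation}\label{eq:GE}
\hk{G\E_nu}\lesssim\hk{u}\qquad\text{for }u\in H^2(I),\ n=1,2.
\end{equation}

\subsection{The first derivative}

This step follows \cite[Section 2.2]{WZZhu}.

\begin{prop}[$H^1$ stability]\label{prop:H1}
We have
\[
\sup_{t\ge0}\|w(t)\|_{H^1}^2+\int_0^\infty\hk{X\psi}^2\,dt
\lesssim\|\omega_0\|_{H^1}^2.
\]
\end{prop}

\begin{proof}
By \eqref{eq:com1}, \eqref{eq:GE} and \eqref{eq:u}, we have
$\hk{X\psi-GX\omega}\lesssim R$. Since
$PX\omega=\kappa'\psi+\kappa(X\psi-GX\omega)$, also $\hk{PX\omega}\lesssim R$.
Now apply \eqref{eq:energy} to $\omega$ and $X\omega$, and use \eqref{eq:R}.
\end{proof}

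\subsection{The second derivative and blow-up at the walls}

For $n=2$, all terms in \eqref{eq:PX} are now known to be square integrable in
time, except for those containing $(X^2\psi)(t,y_j)$. We isolate the main part
of these boundary values and solve the equation driven by it. We first state
two lemmata and deduce stability from them.

Define
\[
\mu_j(t)=\int_Ie^{-ikt(y-y_j)}|u_j'(y)|\,dy.
\]
Then $|\mu_j(t)|\le\mu_j(0)=1$. By Plancherel's theorem and \eqref{eq:u},
\begin{equation}\label{eq:mu}
\int_\R\big(|\mu_j|^2+|\dot\mu_j|^2\big)dt
=\frac{2\pi}k\|u_j'\|^2+2\pi k\|(y-y_j)u_j'\|^2\lesssim1.
\end{equation}

\begin{lem}[Values at the wall]\label{lem:wall}
For $t\ge0$ we have
\[
ikt\,p(y_j)\psi'(t,y_j)=c_je^{-ikty_j}(\mu_j(t)-1)+\rho_j(t),
\]
where $k^{1/2}|\rho_j(t)|\lesssim\jt^{-1}\big(\|w'\|+\|w''\|_{L^1}\big)$.
\end{lem}

At $y=y_j$ we have $X^2\psi=\psi''+2ikt\psi'$ and
$p\psi''+p'\psi'=\omega=c_je^{-ikty_j}$. The lemma therefore gives
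\begin{equation}\label{eq:X2wall}
p(y_j)(X^2\psi)(t,y_j)=c_je^{-ikty_j}(2\mu_j-1)+2\rho_j-p'(y_j)\psi'(t,y_j).
\end{equation}
Accordingly, we put $a_j=\kappa u_j/p(y_j)$ and define the \emph{boundary layer}
\begin{equation}\label{eq:B}
B_j(t)=ik\int_0^te^{-iksy_j}(2\mu_j(s)-1)\,e^{-ik(t-s)L}a_j\,ds.
\end{equation}
It is smooth in time, does not depend on $\omega_0$, and solves
\begin{equation}\label{eq:PB}
PB_j=e^{-ikty_j}(2\mu_j-1)a_j,\qquad B_j(0)=0.
\end{equation}

\begin{lem}[Weighted stability of the layer]\label{lem:layer}
For $t\ge0$,
\[
\|(y-y_j)B_j(t)\|\lesssim k^{-1/2},\qquad\|B_j(t)\|_{L^1}\lesssim t^{1/4}.
\]
\end{lem}

\begin{thm}[$H^2$ stability up to the layer]\label{thm:H2}
Let $\Gamma=X^2\omega-c_1B_1-c_2B_2$. Then
\begin{align}
\|\Gamma(t)\|+\|dw''(t)\|&\lesssim\|\omega_0\|_{H^2}\qquad(t\ge0),\label{eq:H2}\\
\Big|w'(t,y_j)+\frac{\kappa(y_j)}{p(y_j)}c_j\log t\Big|
&\lesssim\|\omega_0\|_{H^2}\qquad(t\ge1).\label{eq:log}
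\end{align}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:H2}]
By linearity we may assume $\|\omega_0\|_{H^2}=1$. Combining \eqref{eq:PX},
\eqref{eq:com2}, \eqref{eq:X2wall} and \eqref{eq:PB}, we obtain
\[
P\Gamma=\kappa''\psi+2\kappa'X\psi-\kappa G(2\E_1X\psi+\E_2\psi)
+\sum_j\big(2\rho_j-p'(y_j)\psi'(t,y_j)\big)a_j.
\]
Since $\kappa\in W^{3,\infty}$, the bounds \eqref{eq:GE} and \eqref{eq:u} give
\[
\hk{P\Gamma}\lesssim R+\hk{X\psi}+k^{1/2}\sum_j|\rho_j|.
\]
The first two terms are bounded in $L^2(0,\infty)$ by \eqref{eq:R} and
Proposition \ref{prop:H1}. For the last, Proposition \ref{prop:H1} and Lemma
\ref{lem:layer} yield
\begin{equation}\label{eq:L1}
\|w'\|+\|w''\|_{L^1}\lesssim\|\Gamma\|+\jt^{1/4}.
\end{equation}
We insert this into Lemma \ref{lem:wall} and apply \eqref{eq:energy}, noting
that $\Gamma(0)=\omega_0''$:
\[
\|\Gamma(t)\|^2\lesssim1+\int_0^t\big(\langle s\rangle^{-2}\|\Gamma(s)\|^2
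+\langle s\rangle^{-3/2}\big)\,ds.
\]
Gronwall's inequality gives $\|\Gamma(t)\|\lesssim1$. As $d\lesssim|y-y_j|$,
Lemma \ref{lem:layer} then gives $\|dw''\|=\|dX^2\omega\|\lesssim1$. This
proves \eqref{eq:H2}.

Next, differentiate \eqref{eq:w} in $y$ and evaluate at $y_j$. By Lemma
\ref{lem:wall},
\[
\p_tw'(t,y_j)=ik\kappa(y_j)e^{ikty_j}\psi'(t,y_j)
=\frac{\kappa(y_j)}{p(y_j)}\,\frac{-c_j+c_j\mu_j+e^{ikty_j}\rho_j}{t}.
\]
By \eqref{eq:L1} we now know that $|\rho_j|\lesssim\jt^{-3/4}$ and
$|w'(1,y_j)|\lesssim1$. By \eqref{eq:mu},
$\int_1^\infty|\mu_j|\,t^{-1}dt\lesssim1$. Integrating from $1$ to $t$ proves
\eqref{eq:log}.
\end{proof}

Lemma \ref{lem:wall} is proved in Appendix \ref{sec:app}. We turn to the layer.

\begin{proof}[Proof of Lemma \ref{lem:layer}]
By \eqref{eq:u}, $k\|a_j\|\le\hk{a_j}\lesssim k^{1/2}$. The operator $D_t+y_j$
commutes with $P$ and annihilates $e^{-ikty_j}$. By \eqref{eq:PB}, the function
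$Z=(D_t+y_j)B_j$ therefore solves
\[
PZ=\frac2{ik}\dot\mu_je^{-ikty_j}a_j,\qquad Z(0)=a_j.
\]
Thus \eqref{eq:energy} and \eqref{eq:mu} give $\|Z(t)\|\lesssim k^{-1/2}$. By
the definition of $P$,
\[
(y-y_j)B_j=PB_j-Z+\kappa GB_j.
\]
Using \eqref{eq:PB} and the second bound in \eqref{eq:elliptic}, we find
\[
\|(y-y_j)B_j\|\le Ck^{-1/2}+C_0\epsilon\|(y-y_j)B_j\|.
\]
For small $\epsilon$ the last term is absorbed, which proves the first claim.

Applying \eqref{eq:energy} directly to \eqref{eq:PB} gives
$\|B_j(t)\|\lesssim(kt)^{1/2}$. Split $I$ at distance $\delta$ from $y_j$ and
use the Cauchy--Schwarz inequality on each part:
\[
\|B_j\|_{L^1}\le\delta^{1/2}\|B_j\|+\delta^{-1/2}\|(y-y_j)B_j\|
\lesssim(\delta kt)^{1/2}+(\delta k)^{-1/2}.
\]
The choice $\delta=k^{-1}t^{-1/2}$ proves the second claim.
\end{proof}

\subsection{Return to the annulus}

\begin{proof}[Proof of Theorem \ref{thm:main}]
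The angular average of $f$ and the circulation are constant in time. Hence so
is the angular average $v_\infty(r)$ of $v\cdot e_\theta$, while $v\cdot e_r$
has average zero. Let $f_\infty$ have the same average as $f_0$, and let $\nu$
have average zero. This settles the mode $k=0$. By Parseval's identity and the
symmetries in Section \ref{sec:damping}, it remains to prove each estimate for
a single mode $k\ge1$, uniformly in $k$.

The Sobolev norms of order at most two of $\hat W_k=(U'/r)\,w\circ U$ and of
$w$ are comparable, and $d(U(r))$ is comparable to $(r-r_1)(r_2-r)$. Moreover,
\begin{equation}\label{eq:back}
\p_r\hat W_k=\frac{(U')^2}rw'+O(|w|),\qquad
\p_r^2\hat W_k=\frac{(U')^3}rw''+O(|w|+|w'|).
\end{equation}
Part (3) thus follows from Proposition \ref{prop:H1} and \eqref{eq:H2}.
Inserting the same bounds into Proposition \ref{prop:damping}, we get
\[
k\hk{\psi}\lesssim\jt^{-1}\|\omega_0\|_{H^1},\qquad
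k^2\|\psi\|\lesssim\jt^{-2}\|\omega_0\|_{H^2}.
\]
The $k$-th modes of $v\cdot e_\theta$ and $v\cdot e_r$ are $U'\psi'$ and
$-ik\psi/r$, so this is part (1).

By \eqref{eq:w}, we also have $k\|\p_tw\|\lesssim\jt^{-2}\|\omega_0\|_{H^2}$.
Hence $w$ has a limit $w_\infty$ in $L^2$, and
$k\|w(t)-w_\infty\|\lesssim\jt^{-1}\|\omega_0\|_{H^2}$. Proposition
\ref{prop:H1} and weak compactness give
$\|w_\infty\|_{H^1}\lesssim\|\omega_0\|_{H^1}$. This is part (2).

For part (4), define
\begin{equation}\label{eq:nu}
\hat\nu_k(t,r)=\frac{U'(r)^3}{r}e^{iktU(r)}\sum_{j=1,2}c_jB_j(t,U(r)),\qquad
c_j=\frac{r_j\hat f_k(0,r_j)}{U'(r_j)}.
\end{equation}
By \eqref{eq:back}, $|\p_r^2\hat W_k-\hat\nu_k|\lesssim|\Gamma|+|w|+|w'|$. The
first estimate in (4) follows from \eqref{eq:H2} and Proposition \ref{prop:H1},
and the second from Lemma \ref{lem:layer}.

Finally, $\kappa/p=b/(U')^2$, so \eqref{eq:log} and \eqref{eq:back} give the
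estimate in (5). If $bf_0$ is not constant on the wall $r=r_j$, the coefficient
of $\log t$ there is nonzero. The trace $u\mapsto\p_ru(r_j)$ is bounded on
$H^s$ for $s>3/2$, so $\|W(t)\|_{H^\sigma H^s}$ is then at least a positive
multiple of $\log t$ for large $t$.
\end{proof}

\appendix
\section{The stream function at the walls}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:wall}]
In \eqref{eq:green} write $\omega u_j=e^{-ikty}(c_ju_j+q)$, where
$q=(w-c_j)u_j$. Since $(-1)^ju_j'=|u_j'|$, integration by parts gives
\[
(-1)^jikt\int_Ie^{-ikty}u_j\,dy=e^{-ikty_j}(\mu_j(t)-1).
\]
The identity in the lemma therefore holds with
\[
\rho_j=(-1)^jikt\int_Ie^{-ikty}q\,dy.
\]
The function $q$ vanishes at both endpoints, and
$|w-c_j|\le|y-y_j|^{1/2}\|w'\|$. By \eqref{eq:u},
\begin{align*}
\|q'\|_{L^1}&\le\|w'\|\Big(\|u_j\|+\big\||y-y_j|^{1/2}u_j'\big\|_{L^1}\Big)
\lesssim k^{-1/2}\|w'\|,\\
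\|q''\|_{L^1}&\le\|w''\|_{L^1}
+\|w'\|\Big(2\|u_j'\|+\big\||y-y_j|^{1/2}u_j''\big\|_{L^1}\Big)
\lesssim\|w''\|_{L^1}+k^{1/2}\|w'\|.
\end{align*}
Now apply \eqref{eq:osc}, with $n=1$ for $t\le1$ and with $n=2$ for $t\ge1$.
\end{proof}

\end{document}
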